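\documentclass[11pt]{scrartcl}
\setkomafont{disposition}{\normalfont\bfseries}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\mathrm M}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\renewcommand{\d}{\mathrm d}
\newcommand{\h}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\mathbf\Delta}
\newcommand{\GG}{\mathbf\Gamma_2}
\newcommand{\B}{\mathbf B}
\newcommand{\ric}{\mathbf{Ric}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\fsm}{\mathrm{TestF}(\M)}
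\newcommand{\vsm}{\mathrm{TestV}(\M)}
\newcommand{\mes}{\mathsf{Meas}(\M)}
\newcommand{\lbs}{\mathrm{Lip}_{\mathrm{bs}}(\M)}
\newcommand{\Ho}{\mathrm H}
\newcommand{\eh}{\mathcal E_{\Ho}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\title{Ricci curvature on $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A short construction based on Bessel's inequality}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gigli's theorem that an $\RCD(K,\infty)$ space has a measure valued Ricci curvature bounded from below by $K$, including the existence of Hessians and the Bochner inequality for vector fields. The Hessian is obtained as an orthogonal projection and vector fields are reduced to gradients. The proof starts from the gradient estimate for the heat flow and uses neither capacities nor the multivariate chain rule for $\Gamma_2$.
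\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
\subsection*{Aim and key ideas}
\addcontentsline{toc}{subsection}{Aim and key ideas}

The Ricci tensor of a Riemannian manifold can be read off from Bochner's identity. The second order calculus of Gigli \cite{G} culminates in the theorem that this remains possible on every $\RCD(K,\infty)$ space. First, test functions have a Hessian in $L^2$, and
\[
\GG(f,f)\geq\big(|\Hess f|^2+K|\nabla f|^2\big)\mm,
\]
the norm of the Hessian being the Hilbert--Schmidt one. Next, for a test vector field $X$ each term on the right hand side of
\[
\ric(X,X):=\bd\frac{|X|^2}2+\big(\la X,\Delta_\Ho X\ra-|\nabla X|^2\big)\mm
\]
exists, and $\ric(X,X)\geq K|X|^2\mm$. Finally, $\ric$ extends continuously to the Sobolev space $H^{1,2}_\Ho(T\M)$. These are Theorem 3.3.8, Lemma 3.6.2 and Theorem 3.6.7 of \cite{G}. Our aim is to prove all three, in the same generality, by a simpler argument.

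The proof in \cite{G} has three layers. The first is Savar\'e's theorem \cite{Sav} that $\GG(f,f)$ is a measure, which relies on the potential theory of quasi-regular Dirichlet forms. The second is the chain rule for $\GG$ of a function of several test functions. The third is the key inequality \cite[Lemma 3.3.7]{G}, obtained by applying this chain rule to a polynomial in $2n+m$ variables and optimizing in its coefficients; the bounds on the Hessian and on the Ricci curvature are then extracted from it by duality. The later accounts known to us \cite{Gnotes,GP,Braun} keep the polynomial argument, and the recent paper \cite{Pic} also obtains the measure $\GG$ through quasi-regularity.

We use the following three observations instead.
\begin{itemize}
\item[1)] \emph{The Hessian is an orthogonal projection.} The form $\B(f,g):=\GG(f,g)-K\la\nabla f,\nabla g\ra\mm$ is non-negative, so it can be treated as a measure valued scalar product on formal combinations $\sum a_i[f_i]$ of test functions with variable coefficients. Let $q_h:=[h^2/2]-h[h]$, which at a point $x$ stands for the function $\frac12(h-h(x))^2$. The Leibniz rule gives
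\[
\B([f],q_h)=H[f](h,h)\,\mm,\qquad\qquad \B(q_k,q_h)=\la\nabla k,\nabla h\ra^2\mm,
\]
where $H[f]$ is the usual expression of the Hessian in terms of scalar products of gradients. By the second identity, $\nabla h\otimes\nabla h\mapsto q_h$ is an isometry. By the first, the projection of $[f]$ on its range represents the Hessian of $f$. The Hessian estimate is Bessel's inequality for this projection.

\item[2)] \emph{Vector fields need no further estimate.} For $X=\sum a_i\nabla f_i$, all derivatives of the $a_i$'s cancel in $\ric(X,X)$. The lower bound for vector fields is therefore a consequence of the one for gradients.

\item[3)] \emph{Prokhorov's theorem replaces potential theory.} The deficit in the Bakry--\'Emery gradient estimate at time $t$, divided by $t$, is non-negative and bounded in the dual of $W^{1,2}$. This forces tightness on bounded sets, and the limit as $t\downarrow0$ is the measure $2\B(f,f)$.
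\end{itemize}
The idea underlying (1), that of adding to $f$ a quadratic expression whose gradient vanishes at a given point, is due to Bakry \cite{Bak}, and Sturm \cite{St} showed that it yields the Hilbert--Schmidt norm. The cancellation in (2) appears in \cite{G} as a property of the Ricci curvature, after the latter has been constructed. Remarks \ref{re:sav}, \ref{re:bak} and \ref{re:tens} give more detailed attributions.

\subsection*{Overview of the content}
\addcontentsline{toc}{subsection}{Overview of the content}

Section \ref{se:not} lists what we take for granted: the first order language in which the theorem is stated, and three basic properties of $\RCD$ spaces from \cite{AGS,AGMR}. No second order result of \cite{G} or \cite{Sav} is used. Section \ref{se:meas} constructs the \textbf{measure valued $\Gamma_2$}; a reader who accepts Savar\'e's theorem, as \cite{G} does, can skip the proof of Proposition \ref{prop:meas}.

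The \textbf{Hessian} is built in Section \ref{se:hess}. In Section \ref{se:vf} we compute the \textbf{covariant derivative}, the \textbf{exterior derivative} and the \textbf{Hodge Laplacian} of a test vector field from their definitions. Section \ref{se:ric} concludes with the \textbf{Ricci curvature} (Theorem \ref{thm:ric}).

\section{The measure valued $\Gamma_2$ operator}
\subsection{Assumptions and notation}\label{se:not}

Throughout, $K\in\R$ and $(\M,\sfd,\mm)$ is an $\RCD(K,\infty)$ space. In particular $(\M,\sfd)$ is complete and separable and $\mm$ is finite on bounded sets. We assume neither local compactness nor $\mm(\M)<\infty$. Replacing $\M$ by the support of $\mm$, we suppose that $\mm$ has full support.

We write $\mes$ for the Banach space of finite signed Borel measures with the total variation norm, and $\lbs$ for the Lipschitz functions with bounded support. We fix $x_0\in\M$ and put $\chi_n:=(1-\sfd(\cdot,B_n(x_0)))^+\in\lbs$, $n\geq1$.

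\medskip
\noindent\underline{First order calculus}. The space $W^{1,2}(\M)$ is Hilbert and contains $\lbs$. The gradient is linear and local, obeys the Leibniz rule, and its range generates the Hilbert module $L^2(T\M)$. If $\psi$ is bounded and Lipschitz and $u\in W^{1,2}(\M)$, then $\psi u\in W^{1,2}(\M)$ and $|\nabla(\psi u)|\leq|\psi||\nabla u|+\mathrm{Lip}(\psi)|u|$. The divergence is minus the adjoint of $\nabla$, and $\Delta=\dv\nabla$. We abbreviate
\[
\Gamma(f,g):=\la\nabla f,\nabla g\ra.
\]
Vector fields and 1-forms are identified. The modules of 2-tensors $L^2(T^{\otimes2}\M)$ and of 2-forms $L^2(\Lambda^2T\M)$ have the pointwise scalar products determined by
\begin{align*}
(X\otimes Y):(X'\otimes Y')&=\la X,X'\ra\la Y,Y'\ra,\\
\la X\wedge Y,X'\wedge Y'\ra&=\la X,X'\ra\la Y,Y'\ra-\la X,Y'\ra\la Y,X'\ra.
\end{align*}
All pointwise norms are denoted by $|\cdot|$ and all $L^2$ norms by $\|\cdot\|$. For a tensor $A$ and a 2-form $\eta$ we put $A(X,Y):=A:(X\otimes Y)$ and $\eta(X,Y):=\la\eta,X\wedge Y\ra$. The vector field $A(X)$ is defined by $\la A(X),Y\ra=A(X,Y)$ and satisfies $|A(X)|\leq|A||X|$.

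\medskip
\noindent\underline{Heat flow}. The semigroup $\h_t=e^{t\Delta}$ is self-adjoint on $L^2(\mm)$ and does not increase any $L^p$ norm. We use the following consequences of the curvature bound, proved in \cite{AGS,AGMR}.
\begin{itemize}
\item[(A)] $|\nabla\h_tf|^2\leq e^{-2Kt}\h_t(|\nabla f|^2)$ $\mm$-a.e., for $f\in W^{1,2}(\M)$ and $t\geq0$.
\item[(B)] If $f\in W^{1,2}(\M)$ and $|\nabla f|\in L^\infty(\mm)$, then $f$ has a Lipschitz representative.
\item[(C)] If $f\in L^2\cap L^\infty(\mm)$ and $t>0$, then $|\nabla\h_tf|\in L^\infty(\mm)$.
\end{itemize}

\noindent\underline{Test objects}. Test functions and test vector fields are the elements of
\begin{align*}
\fsm&:=\big\{f\in D(\Delta)\ :\ f,|\nabla f|\in L^\infty(\mm),\ \Delta f\in W^{1,2}(\M)\big\},\\
\vsm&:=\mathrm{span}\big\{a\nabla f\ :\ a,f\in\fsm\big\}.
\end{align*}
By (B) we identify a test function with its Lipschitz representative, so that it can multiply measures. For $a,f\in\fsm$ the Leibniz rule gives
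\begin{equation}\label{eq:div}
\dv(a\nabla f)=\Gamma(a,f)+a\Delta f,\qquad\qquad\Delta(af)=a\Delta f+f\Delta a+2\Gamma(a,f).
\end{equation}
By (C), $\h_t$ maps $L^2\cap L^\infty(\mm)$ into $\fsm$ for $t>0$. Hence $\fsm$ is dense in $L^2(\mm)$, in $W^{1,2}(\M)$ and, for the graph norm, in $D(\Delta)$. In particular vector fields, tensors and forms are determined by their action on gradients of test functions, and the weak derivatives defined below are unique.

\subsection{Why the Laplacian of $|\nabla f|^2$ is a measure}\label{se:meas}

In this section we differentiate (A) at $t=0$. Since $\M$ need not be locally compact, the point is to check that the difference quotients are tight.

\bigskip

\begin{definition}[Measure valued Laplacian]
A function $u\in W^{1,2}(\M)$ belongs to $D(\bd)$ if some $\bd u\in\mes$, necessarily unique, satisfies
\[
\int\varphi\,\d\bd u=-\int\Gamma(\varphi,u)\,\d\mm\qquad\forall\varphi\in\lbs.
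\]
\end{definition}
Two rules follow directly. Integrating the identity $\Gamma(\varphi,au)=\Gamma(\varphi a,u)+\Gamma(\varphi u,a)-2\varphi\Gamma(a,u)$ we see that for $a\in\fsm$ and $u\in D(\bd)$ we have $au\in D(\bd)$ and
\begin{equation}\label{eq:leib}
\bd(au)=a\,\bd u+\big(u\Delta a+2\Gamma(a,u)\big)\mm.
\end{equation}
Taking $\varphi=\chi_n$ and letting $n\to\infty$ we get
\begin{equation}\label{eq:mass}
u\in D(\bd),\quad|\nabla u|\in L^1(\mm)\qquad\Rightarrow\qquad\bd u(\M)=0.
\end{equation}

\begin{proposition}[Savar\'e]\label{prop:meas}
Let $f\in\fsm$. Then $u:=|\nabla f|^2$ belongs to $D(\bd)$ and $\bd u\geq w\,\mm$, where $w:=2Ku+2\Gamma(f,\Delta f)$.
\end{proposition}
\begin{proof}
Below $t\in(0,1]$, and $C$ denotes constants depending only on $f$ and $K$. Put
\[
w_t:=\frac{e^{2Kt}|\nabla\h_tf|^2-u}t=\frac{e^{2Kt}-1}t|\nabla\h_tf|^2+\Gamma\Big(\frac{\h_tf-f}t,\h_tf+f\Big).
\]
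The functions $\frac{\h_tf-f}t=\frac1t\int_0^t\h_s\Delta f\,\d s$ are bounded in $W^{1,2}(\M)$ and converge there to $\Delta f$, while by (A) the functions $|\nabla\h_tf|$ are bounded in $L^2\cap L^\infty(\mm)$. Thus $(w_t)$ is bounded in $L^1\cap L^2(\mm)$ and $w_t\to w$ in $L^1(\mm)$ as $t\downarrow0$. Estimate (A) says that
\[
\rho_t:=\frac{\h_tu-u}t-w_t\geq0.
\]
Multiplying by $u\in L^1\cap L^\infty(\mm)$ and integrating we get $\frac1t\int u(u-\h_tu)\,\d\mm\leq C$, so that $u\in W^{1,2}(\M)$ by the spectral theorem. Therefore, for every $\varphi\in W^{1,2}(\M)$,
\begin{equation}\label{eq:dual}
\int\varphi\rho_t\,\d\mm=-\frac1t\int_0^t\!\!\int\Gamma(\varphi,\h_su)\,\d\mm\,\d s-\int\varphi w_t\,\d\mm\leq C\|\varphi\|_{W^{1,2}}.
\end{equation}
Also, $\int\rho_t\,\d\mm\leq C$, because $\int\h_tu\,\d\mm\leq\int u\,\d\mm$.

The weight $\chi:=\sum_n2^{-n}(1+\|\chi_n\|_{W^{1,2}})^{-1}\chi_n$ is continuous, bounded, in $W^{1,2}(\M)$, and bounded away from $0$ on bounded sets. We claim that the measures $\chi\rho_t\mm$ are tight. Given $\eps>0$ and a non-empty compact set $S$, let $\varphi:=\chi\min\{1,\sfd(\cdot,S)/\eps\}$. Then $|\varphi|+|\nabla\varphi|$ vanishes $\mm$-a.e.\ on $S$ and is at most $G:=(1+\eps^{-1})\chi+|\nabla\chi|$, which does not depend on $S$. The finite measure $G^2\mm$ is tight, so we can choose $S=S_\eps$ with $\|\varphi\|_{W^{1,2}}\leq\eps$. By \eqref{eq:dual},
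\[
\int_{\{\sfd(\cdot,S_\eps)>\eps\}}\chi\rho_t\,\d\mm\leq\int\varphi\rho_t\,\d\mm\leq C\eps\qquad\forall t\in(0,1].
\]
With $\eps_j:=2^{-j}\eps$, the set $\bigcap_{j\geq1}\{\sfd(\cdot,S_{\eps_j})\leq\eps_j\}$ is closed and totally bounded, hence compact, and its complement has $\chi\rho_t\mm$-measure at most $C\eps$. This proves the claim.

By Prokhorov's theorem, $\chi\rho_{t_k}\mm$ converges to some $\sigma\geq0$ in duality with $C_b(\M)$ along a sequence $t_k\downarrow0$. Let $\nu:=\chi^{-1}\sigma$. For $\varphi\in\lbs$ we have $\varphi/\chi\in C_b(\M)$, so the equality in \eqref{eq:dual} gives
\[
\int\varphi\,\d\nu=\lim_{k\to\infty}\int\varphi\rho_{t_k}\,\d\mm=-\int\Gamma(\varphi,u)\,\d\mm-\int\varphi w\,\d\mm.
\]
The first equality with $\varphi=\chi_n\uparrow1$ shows that $\nu(\M)\leq C$. Hence $u\in D(\bd)$ and $\bd u=\nu+w\,\mm$.
\end{proof}

By polarization, $\Gamma(f,g)\in D(\bd)\subset W^{1,2}(\M)$ for $f,g\in\fsm$, and then \eqref{eq:div} shows that $\fsm$ is an algebra. For $f,g,h\in\fsm$ we can now define
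\begin{align*}
\GG(f,g)&:=\tfrac12\bd\Gamma(f,g)-\tfrac12\big(\Gamma(f,\Delta g)+\Gamma(g,\Delta f)\big)\mm&&\in\mes,\\
H[f](g,h)&:=\tfrac12\big(\Gamma(g,\Gamma(f,h))+\Gamma(h,\Gamma(f,g))-\Gamma(f,\Gamma(g,h))\big)&&\in L^1\cap L^2(\mm).
\end{align*}
The inequality in Proposition \ref{prop:meas} becomes
\begin{equation}\label{eq:be}
\GG(f,f)\geq K\,\Gamma(f,f)\,\mm\qquad\forall f\in\fsm.
\end{equation}

\begin{remark}\label{re:sav}
Proposition \ref{prop:meas} is contained in \cite[Lemma 3.2]{Sav}, and the multiplication by $u$ which gives $u\in W^{1,2}(\M)$ comes from \cite{Bak,Sav}. Distance functions from compact sets are a familiar tool for proving tightness of capacities. Applying them directly to $\rho_t$ lets us avoid quasi-regularity and the transfer method behind \cite[Proposition 2.5]{Sav}.
\end{remark}

\section{Second order calculus}
\subsection{Hessian}\label{se:hess}

This section contains the heart of the proof. We allow variable coefficients in \eqref{eq:be}, compute two scalar products and apply the Riesz representation theorem in a Hilbert space.

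\bigskip

\begin{definition}[The space $W^{2,2}(\M)$]
A function $f\in W^{1,2}(\M)$ belongs to $W^{2,2}(\M)$ if some $\Hess f\in L^2(T^{\otimes2}\M)$ satisfies, for all $\varphi,g,h\in\fsm$,
\begin{equation}\label{eq:defhess}
\begin{split}
2\int\varphi&\Hess f(\nabla g,\nabla h)\,\d\mm\\
&=-\int\Big(\Gamma(f,g)\dv(\varphi\nabla h)+\Gamma(f,h)\dv(\varphi\nabla g)+\varphi\,\Gamma(f,\Gamma(g,h))\Big)\d\mm.
\end{split}
\end{equation}
\end{definition}

We call \emph{positive form} a symmetric bilinear map $\B:[\fsm]^2\to\mes$ such that $\B(f,f)\geq0$ for every $f$. We extend it to finite formal sums $\sum_ia_i[f_i]$, where $f_i\in\fsm$ and the $a_i$'s are everywhere defined bounded Borel functions, by
\[
\B\Big(\sum_ia_i[f_i],\sum_jb_j[g_j]\Big):=\sum_{i,j}a_ib_j\,\B(f_i,g_j).
\]

\begin{lemma}[Variable coefficients]\label{le:pos}
If $\B$ is a positive form, then $\B(v,v)\geq0$ for every formal sum $v=\sum_ia_i[f_i]$.
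\end{lemma}
\begin{proof}
On a Borel set where each $a_i$ equals a constant $c_i$, the measure $\B(v,v)$ agrees with $\B(f,f)\geq0$, where $f:=\sum_ic_if_i$. This settles the case of simple coefficients. In general, approximate the $a_i$'s uniformly by simple functions: the corresponding measures converge in total variation.
\end{proof}

In the rest of this section $\B(f,g):=\GG(f,g)-K\,\Gamma(f,g)\mm$, which is a positive form by \eqref{eq:be}, and
\[
q_h:=[h^2/2]-h\,[h],\qquad h\in\fsm.
\]

\begin{lemma}[Two scalar products]\label{le:two}
For $f,h,k\in\fsm$ we have
\begin{equation}\label{eq:two}
\B([f],q_h)=H[f](h,h)\,\mm,\qquad\qquad\B(q_k,q_h)=\Gamma(k,h)^2\,\mm.
\end{equation}
\end{lemma}
\begin{proof}
Put $s:=h^2/2$ and $u:=\Gamma(f,h)$. Since $\nabla s=h\nabla h$, the terms containing $K$ cancel in $\B([f],q_h)$. From $\Delta s=h\Delta h+\Gamma(h,h)$ and \eqref{eq:leib} we get
\begin{align*}
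\bd\Gamma(f,s)&=h\,\bd u+\big(u\Delta h+2\Gamma(h,u)\big)\mm,\\
\Gamma(f,\Delta s)&=h\,\Gamma(f,\Delta h)+u\Delta h+\Gamma(f,\Gamma(h,h)),\\
\Gamma(s,\Delta f)&=h\,\Gamma(h,\Delta f).
\end{align*}
Thus $\GG(f,s)-h\,\GG(f,h)=\big(\Gamma(h,u)-\frac12\Gamma(f,\Gamma(h,h))\big)\mm$, which is the first identity. Using it with $f=k^2/2$ and with $f=k$, we see that $\B(q_k,q_h)$ has density
\[
H[k^2/2](h,h)-k\,H[k](h,h)=\Gamma\big(h,k\,\Gamma(k,h)\big)-k\,\Gamma\big(h,\Gamma(k,h)\big)=\Gamma(k,h)^2.\qedhere
\]
\end{proof}

\begin{theorem}[Hessian of test functions]\label{thm:hess}
Every $f\in\fsm$ belongs to $W^{2,2}(\M)$. Its Hessian is symmetric, $\Hess f(\nabla g,\nabla h)=H[f](g,h)$ $\mm$-a.e.\ for all $g,h\in\fsm$, and
\begin{equation}\label{eq:bessel}
\GG(f,f)\geq\big(|\Hess f|^2+K|\nabla f|^2\big)\mm.
\end{equation}
\end{theorem}
\begin{proof}
Let $V\subset L^2(T^{\otimes2}\M)$ be the space of finite sums $T=\sum_ja_j\nabla h_j\otimes\nabla h_j$, with $a_j$ bounded Borel and $h_j\in\fsm$. Given such a sum, apply Lemma \ref{le:pos} to $v:=[f]-\sum_ja_jq_{h_j}$ and expand by \eqref{eq:two}. As $|T|^2=\sum_{i,j}a_ia_j\Gamma(h_i,h_j)^2$, the result is
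\begin{equation}\label{eq:square}
\B(f,f)\geq\Big(2\sum_ja_jH[f](h_j,h_j)-|T|^2\Big)\mm.
\end{equation}
Put $\ell:=\int\sum_ja_jH[f](h_j,h_j)\,\d\mm$. Replacing $a_j$ by $\lambda a_j$ and evaluating on $\M$ gives $2\lambda\ell-\lambda^2\|T\|^2\leq\B(f,f)(\M)$ for every $\lambda\in\R$, whence $\ell^2\leq\B(f,f)(\M)\,\|T\|^2$. In particular $\ell=0$ if $T=0$, so $\ell$ depends only on $T$ and is a bounded linear functional on $V$. Let $A$ be the element of the closure $\overline V$ which represents it:
\[
\int a\,A(\nabla h,\nabla h)\,\d\mm=\int a\,H[f](h,h)\,\d\mm
\]
for every bounded Borel $a$ and $h\in\fsm$. Then $A(\nabla h,\nabla h)=H[f](h,h)$ $\mm$-a.e. Being a limit of symmetric tensors, $A$ is symmetric, so by polarization $A(\nabla g,\nabla h)=H[f](g,h)$. Multiplying by $2\varphi$ and integrating by parts the first two terms of $H[f]$ we obtain \eqref{eq:defhess} with $\Hess f=A$.

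Inequality \eqref{eq:square} now reads $\B(f,f)\geq(2A:T-|T|^2)\mm$ for all $T\in V$. Letting $T\to A$ in $L^2(T^{\otimes2}\M)$, the right hand side converges to $|A|^2\mm$ in total variation, and \eqref{eq:bessel} follows.
\end{proof}

The definition of $H$ gives $H[f](g,h)+H[g](f,h)=\Gamma(h,\Gamma(f,g))$, and therefore
\begin{equation}\label{eq:grad}
\nabla\Gamma(f,g)=\Hess f(\nabla g)+\Hess g(\nabla f)\qquad\forall f,g\in\fsm.
\end{equation}

\begin{corollary}
We have $D(\Delta)\subset W^{2,2}(\M)$, and $\|\Hess f\|^2\leq\|\Delta f\|^2-K\|\nabla f\|^2$ for $f\in D(\Delta)$.
\end{corollary}
\begin{proof}
For $f\in\fsm$, \eqref{eq:grad} and \eqref{eq:mass} give $\GG(f,f)(\M)=\|\Delta f\|^2$, and we evaluate \eqref{eq:bessel} on $\M$. The general case follows because $\fsm$ is dense in $D(\Delta)$ and \eqref{eq:defhess} passes to the limit.
\end{proof}

\begin{remark}\label{re:bak}
Quadratic perturbations of $f$ were used by Bakry \cite{Bak}, and by Savar\'e \cite{Sav} in the present setting, to bound the operator norm of $H[f]$. The closest precedent of \eqref{eq:square} is the argument by which Sturm \cite{St} bounds the Hilbert--Schmidt norm. He works with a diffusion operator acting on an algebra of everywhere defined functions, and completes the square at a fixed point using an orthonormal family and the multivariate chain rule. Han \cite{Han} adapted that computation to $\RCD^*(K,N)$ spaces. The passage from constant to variable coefficients through simple functions is taken from the proof of \cite[Lemma 3.3.7]{G}. The gain here comes from performing this passage first, on the bilinear form: only the pairings \eqref{eq:two} are then needed, and no orthonormal frame.
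\end{remark}

\subsection{Covariant and exterior derivatives}\label{se:vf}

We now recall from \cite{G} the weak derivatives which enter Bochner's identity, and compute them on test vector fields. The only tools are \eqref{eq:grad} and the Leibniz rule.

\bigskip

\begin{definition}[Covariant derivative]
A vector field $X\in L^2(T\M)$ belongs to $W^{1,2}_C(T\M)$ if some $\nabla X\in L^2(T^{\otimes2}\M)$ satisfies, for all $\varphi,g,h\in\fsm$,
\begin{equation}\label{eq:defcov}
\int\varphi\,\nabla X(\nabla h,\nabla g)\,\d\mm=-\int\Big(\la X,\nabla g\ra\dv(\varphi\nabla h)+\varphi\Hess g(X,\nabla h)\Big)\d\mm.
\end{equation}
The norm of this space is $(\|X\|^2+\|\nabla X\|^2)^{1/2}$, and $H^{1,2}_C(T\M)$ is the closure of $\vsm$ in it. The Lie bracket is $[Y,Z]:=\nabla Z(Y)-\nabla Y(Z)$.
\end{definition}

\begin{definition}[Exterior derivative and Hodge Laplacian]
A vector field $X\in D(\dv)$ belongs to $W^{1,2}_\Ho(T\M)$ if some $\d X\in L^2(\Lambda^2T\M)$ satisfies, for all $Y,Z\in\vsm$,
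\begin{equation}\label{eq:defd}
\int\d X(Y,Z)\,\d\mm=\int\big\la X,\ Y\dv Z-Z\dv Y-[Y,Z]\big\ra\,\d\mm.
\end{equation}
We put $\delta X:=-\dv X$ and $\eh(X):=\frac12(\|\d X\|^2+\|\delta X\|^2)$. The norm of this space is $(\|X\|^2+2\eh(X))^{1/2}$, and $H^{1,2}_\Ho(T\M)$ is the closure of $\vsm$ in it. Finally, $X\in H^{1,2}_\Ho(T\M)$ belongs to $D(\Delta_\Ho)$ if some $\Delta_\Ho X\in L^2(T\M)$ satisfies
\begin{equation}\label{eq:defhodge}
\int\la\Delta_\Ho X,Y\ra\,\d\mm=\int\big(\la\d X,\d Y\ra+\delta X\,\delta Y\big)\d\mm\qquad\forall Y\in H^{1,2}_\Ho(T\M).
\end{equation}
\end{definition}

These definitions presuppose that test vector fields have covariant and exterior derivatives. This is part of the next statement.

\begin{proposition}[Derivatives of test vector fields]\label{prop:vf}
Let $X=\sum_ia_i\nabla f_i$ with $a_i,f_i\in\fsm$. Then $X\in W^{1,2}_C(T\M)\cap D(\Delta_\Ho)$ and
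\begin{align}
\nabla X&=\sum_i\big(\nabla a_i\otimes\nabla f_i+a_i\Hess f_i\big),\label{eq:cov}\\
\d X&=\sum_i\nabla a_i\wedge\nabla f_i,\label{eq:d}\\
\Delta_\Ho X&=-\sum_i\big(a_i\nabla\Delta f_i+\Delta a_i\,\nabla f_i+2\Hess f_i(\nabla a_i)\big).\label{eq:hodge}
\end{align}
\end{proposition}
\begin{proof}
All the right hand sides are in $L^2$. We prove \eqref{eq:cov} and \eqref{eq:d} in the larger class $\mathcal V$ of finite sums $\sum_ia_i\nabla f_i$ in which $a_i\equiv1$ is also allowed. For such a sum $X$, let $T_X$ be the right hand side of \eqref{eq:cov}. By \eqref{eq:grad} and the Leibniz rule, for $X,Y,Z\in\mathcal V$ we have $\la X,Y\ra\in W^{1,2}(\M)$ and
\begin{equation}\label{eq:metric}
\big\la Z,\nabla\la X,Y\ra\big\ra=T_X(Z,Y)+T_Y(Z,X).
\end{equation}
Taking $Y=\nabla g$, $Z=\varphi\nabla h$ and integrating, we get \eqref{eq:defcov} with $\nabla X=T_X$.

Let $\eta$ be the right hand side of \eqref{eq:d}. The symmetry of Hessians and \eqref{eq:metric} give
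\[
\eta(Y,Z)=T_X(Y,Z)-T_X(Z,Y)=\big\la Y,\nabla\la X,Z\ra\big\ra-\big\la Z,\nabla\la X,Y\ra\big\ra-\big\la X,[Y,Z]\big\ra.
\]
Integrating, we get \eqref{eq:defd} with $\d X=\eta$, and in fact for all $Y,Z\in\mathcal V$.

For \eqref{eq:hodge} we may assume $X=a\nabla f$ with $a,f\in\fsm$. Let $Y\in\vsm$. We have $\la\d X,\d Y\ra=\d Y(\nabla a,\nabla f)$, so by what was just proved
\[
\int\la\d X,\d Y\ra\,\d\mm=\int\big\la Y,\ \Delta f\,\nabla a-\Delta a\,\nabla f-\Hess f(\nabla a)+\Hess a(\nabla f)\big\ra\,\d\mm.
\]
Moreover $\dv X=\Gamma(a,f)+a\Delta f\in W^{1,2}(\M)$, so by \eqref{eq:grad}
\[
\int\delta X\,\delta Y\,\d\mm=-\int\big\la Y,\ \Delta f\,\nabla a+a\nabla\Delta f+\Hess f(\nabla a)+\Hess a(\nabla f)\big\ra\,\d\mm.
\]
The sum of these identities is \eqref{eq:defhodge} for the vector field \eqref{eq:hodge} and $Y\in\vsm$. It extends to $Y\in H^{1,2}_\Ho(T\M)$ by density.
\end{proof}

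\subsection{Ricci curvature}\label{se:ric}

It remains to insert these formulas into Bochner's identity. The derivatives of the coefficients disappear, and a second application of Lemma \ref{le:pos} gives the lower bound.

\bigskip

For $X,Y\in\vsm$ we have $\la X,Y\ra\in D(\bd)$, by \eqref{eq:leib} and because $\fsm$ is an algebra. Hence by Proposition \ref{prop:vf} the formula
\begin{equation}\label{eq:defric}
\ric(X,Y):=\tfrac12\bd\la X,Y\ra+\Big(\tfrac12\la\Delta_\Ho X,Y\ra+\tfrac12\la X,\Delta_\Ho Y\ra-\nabla X:\nabla Y\Big)\mm
\end{equation}
defines a symmetric bilinear map from $[\vsm]^2$ to $\mes$.

\begin{lemma}[Reduction to gradients]\label{le:tens}
For $a,b,f,g\in\fsm$ we have
\[
\ric(a\nabla f,b\nabla g)=ab\,\big(\GG(f,g)-(\Hess f:\Hess g)\,\mm\big).
\]
\end{lemma}
\begin{proof}
Put $X:=a\nabla f$, $Y:=b\nabla g$ and $u:=\Gamma(f,g)$. By \eqref{eq:leib}, \eqref{eq:div}, \eqref{eq:hodge} and \eqref{eq:cov},
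\begin{align*}
\tfrac12\bd\la X,Y\ra&=\tfrac12ab\,\bd u+\Big(\tfrac12u(b\Delta a+a\Delta b)+u\,\Gamma(a,b)+b\,\Gamma(a,u)+a\,\Gamma(b,u)\Big)\mm,\\
\tfrac12\la\Delta_\Ho X,Y\ra&=-\tfrac12ab\,\Gamma(g,\Delta f)-\tfrac12ub\Delta a-b\Hess f(\nabla a,\nabla g),\\
\tfrac12\la X,\Delta_\Ho Y\ra&=-\tfrac12ab\,\Gamma(f,\Delta g)-\tfrac12ua\Delta b-a\Hess g(\nabla b,\nabla f),\\
-\nabla X:\nabla Y&=-ab\Hess f:\Hess g-u\,\Gamma(a,b)-b\Hess g(\nabla a,\nabla f)-a\Hess f(\nabla b,\nabla g).
\end{align*}
The first terms of the four right hand sides add up to the claimed expression. All the others cancel, because by \eqref{eq:grad} we have $\Gamma(a,u)=\Hess f(\nabla a,\nabla g)+\Hess g(\nabla a,\nabla f)$, and the same with $b$ in place of $a$.
\end{proof}

\begin{theorem}[Ricci curvature]\label{thm:ric}
Let $(\M,\sfd,\mm)$ be an $\RCD(K,\infty)$ space and $K^-:=\max\{0,-K\}$.
\begin{itemize}
\item[i)] Every $X\in\vsm$ satisfies the Bochner inequality
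\[
\bd\frac{|X|^2}2\geq\big(|\nabla X|^2-\la X,\Delta_\Ho X\ra+K|X|^2\big)\mm.
\]
\item[ii)] We have $H^{1,2}_\Ho(T\M)\subset H^{1,2}_C(T\M)$, and $\|\nabla X\|^2\leq2\eh(X)-K\|X\|^2$ for $X\in H^{1,2}_\Ho(T\M)$.
\item[iii)] The map \eqref{eq:defric} has a unique continuous extension $\ric:[H^{1,2}_\Ho(T\M)]^2\to\mes$. The extension is bilinear and symmetric, and for all $X,Y\in H^{1,2}_\Ho(T\M)$
\begin{align}
\ric(X,X)&\geq K|X|^2\mm,\label{eq:lower}\\
\ric(X,Y)(\M)&=\int\big(\la\d X,\d Y\ra+\delta X\,\delta Y-\nabla X:\nabla Y\big)\d\mm,\label{eq:total}\\
\|\ric(X,Y)\|_{\mathsf{TV}}&\leq2\sqrt{\eh(X)+K^-\|X\|^2}\,\sqrt{\eh(Y)+K^-\|Y\|^2}.\label{eq:tv}
\end{align}
\end{itemize}
\end{theorem}
\begin{proof}
We first work with $X,Y\in\vsm$. By Theorem \ref{thm:hess},
\[
\B'(f,g):=\GG(f,g)-\big(\Hess f:\Hess g+K\,\Gamma(f,g)\big)\mm
\]
is a positive form. For $X=\sum_ia_i\nabla f_i$, Lemmas \ref{le:tens} and \ref{le:pos} give
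\[
\ric(X,X)-K|X|^2\mm=\sum_{i,j}a_ia_j\,\B'(f_i,f_j)\geq0.
\]
This is \eqref{eq:lower} for test vector fields, that is, (i).

By \eqref{eq:metric} we have $|\nabla\la X,Y\ra|\leq|\nabla X||Y|+|X||\nabla Y|\in L^1(\mm)$, so \eqref{eq:total} follows from \eqref{eq:mass} and \eqref{eq:defhodge}. Together, \eqref{eq:lower} and \eqref{eq:total} give the inequality in (ii).

For \eqref{eq:tv}, put $\mu_X:=\ric(X,X)+2K^-|X|^2\mm$, and similarly $\mu_Y$. Let $\lambda>0$ and $Z:=\lambda X\mp\lambda^{-1}Y$. Expanding $\ric(Z,Z)\geq-K^-|Z|^2\mm$ and using $|Z|^2\leq2\lambda^2|X|^2+2\lambda^{-2}|Y|^2$ we get
\[
\pm2\,\ric(X,Y)\leq\lambda^2\mu_X+\lambda^{-2}\mu_Y.
\]
Hence $2\|\ric(X,Y)\|_{\mathsf{TV}}\leq\lambda^2\mu_X(\M)+\lambda^{-2}\mu_Y(\M)$. By \eqref{eq:total} we have $\mu_X(\M)\leq2\eh(X)+2K^-\|X\|^2$, and likewise for $Y$, so optimizing in $\lambda$ gives \eqref{eq:tv}.

Now let $X_n\in\vsm$ converge to $X$ in $H^{1,2}_\Ho(T\M)$. By the inequality in (ii) applied to $X_n-X_m$, the sequence $(\nabla X_n)$ is Cauchy in $L^2$. Passing to the limit in \eqref{eq:defcov} we see that $X\in H^{1,2}_C(T\M)$ and $\nabla X_n\to\nabla X$, which proves (ii). Finally, by \eqref{eq:tv} the bilinear map $\ric$ is bounded for the norm of $H^{1,2}_\Ho(T\M)$. As $\mes$ is complete, it has a unique continuous extension, and bilinearity, symmetry and \eqref{eq:lower}--\eqref{eq:tv} pass to the limit.
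\end{proof}

\begin{remark}\label{re:tens}
The formulas of Proposition \ref{prop:vf} and the final extension by continuity are those of \cite{G}, and Lemma \ref{le:tens} is a version of \cite[Proposition 3.6.9]{G}. In \cite[Remark 3.3.10]{G} a vectorial form of the self-improvement is described as apparently necessary for the bound on the whole Ricci tensor. The proof above shows that the scalar one suffices, once tensoriality is established before the lower bound. Compare also the treatment of the $N$-Ricci tensor in \cite[Section 4]{Han}, which passes from gradients to vector fields with Theorem \ref{thm:ric} already available.
\end{remark}

\begin{remark}[The key inequality of \cite{G}]
This inequality can be recovered from Theorem \ref{thm:ric}. Let $X=\sum_ig_i\nabla f_i$ with $f_i,g_i\in\fsm$, and let $S$ be the symmetric part of $\nabla X$. Expanding $|S|^2$ by \eqref{eq:cov} and using Lemma \ref{le:tens}, the measure $\mu((f_i),(g_i))$ of \cite[Lemma 3.3.7]{G} is seen to be
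\[
\ric(X,X)-K|X|^2\mm+|S|^2\mm\ \geq\ |S|^2\mm.
\]
Its singular part is thus non-negative, and its density $\rho$ satisfies $|S:T|^2\leq\rho\,|T|^2$ for every tensor $T$. The choice $T=\sum_j\nabla h_j\otimes\nabla h_j$ gives the statement of that lemma.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino and T.~Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015), 4661--4701.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

\bibitem{Bak} D.~Bakry, \emph{Transformations de Riesz pour les semi-groupes sym\'etriques. II. \'Etude sous la condition $\Gamma_2\geq0$}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 145--174.

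\bibitem{Braun} M.~Braun, \emph{Vector calculus for tamed Dirichlet spaces}, arXiv:2108.12374.

\bibitem{G} N.~Gigli, \emph{Nonsmooth differential geometry -- An approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018), no.~1196. Statement numbers refer to arXiv:1407.0809.

\bibitem{Gnotes} N.~Gigli, \emph{Lecture notes on differential calculus on $\RCD$ spaces}, Publ. Res. Inst. Math. Sci. 54 (2018), 855--918.

\bibitem{GP} N.~Gigli and E.~Pasqualetto, \emph{Lectures on Nonsmooth Differential Geometry}, SISSA Springer Series 2, Springer, 2020.

\bibitem{Han} B.-X.~Han, \emph{Ricci tensor on $\RCD^*(K,N)$ spaces}, arXiv:1412.0441.

\bibitem{Pic} M.~Picerni, \emph{On the volume growth assumption in the Eulerian definition of $\RCD$ spaces}, arXiv:2611.22383.

\bibitem{Sav} G.~Savar\'e, \emph{Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661; arXiv:1304.0643.

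\bibitem{St} K.-T.~Sturm, \emph{Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes}, arXiv:1401.0687.

\end{thebibliography}
\end{document}
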